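# Kostka–Foulkes polynomials as sums over Kostant partitions: a counterexample, and a short proof of a corrected formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming two conjectures, Lecouvey, Lenart and Schultze stated that the type $A$ Kostka–Foulkes polynomial counts "admissible" Kostant partitions by their number of parts. We show that this formula is false for $\mathfrak{sl}_n$ when $n\ge5$ and true when $n\le4$, and we disprove one of the two conjectures. We then prove a corrected theorem unconditionally for all $n$. It uses the same signed set and the same statistic, with a different involution and different fixed points. The proof needs only textbook tableau combinatorics and two short lemmas.

## 1. Results

Fix partitions $\lambda,\mu$ of the same size with $n$ parts, zeros allowed, and let $\rho=(n-1,\dots,1,0)$. A *Kostant partition* is a formal sum $M=\sum_{a<b}m_{ab}\,(a,b)$ with $m_{ab}\in\mathbb N$. Put
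$$|M|=\sum m_{ab},\qquad \overline M=\sum m_{ab}(\varepsilon_a-\varepsilon_b).$$
Let $S$ be the set of pairs $(w,M)$ with $w\in S_n$ and $\mu+\overline M+\rho=w(\lambda+\rho)$. By definition,
$$K_{\lambda\mu}(t)=\sum_{(w,M)\in S}\operatorname{sgn}(w)\,t^{|M|}.\tag{1}$$

### Previous work

Lascoux and Schützenberger [LS] expressed $K_{\lambda\mu}(t)$ as the generating function of tableaux by charge. Their argument, completed by Butler [B], rests on the Morris recurrence [M]. Later proofs include [K, SW, P].

Lecouvey, Lenart and Schultze [LLS] proposed to cancel terms directly in (1). They define partial operators $\phi_i$ on $S$, recalled in Section 4. Call $M$ *admissible* if $(\mathrm{id},M)\in S$ and every $\phi_i$ kills this pair. Their main result (Theorem 6.6 and Corollary 6.8) assumes their Conjectures 5.5 and 6.4 and makes two assertions.

**(I)** There is an explicit size-preserving involution of $S$ that reverses signs off its fixed points, and all its fixed points have $w=\mathrm{id}$.

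**(II)** The fixed points are the admissible partitions, so
$$K_{\lambda\mu}(t)=\sum_{M\text{ admissible}}t^{|M|}.\tag{2}$$

I know of no earlier proof or disproof of (2).

### What is new

**Assertion (II) cannot be proved in general, because (2) is false.** We prove (I) in full generality, replace (II) by a correct description, and determine the ranks in which (2) holds.

A tableau of *level* $a$ is a semistandard tableau with $\mu_b$ letters $b$ for $a\le b\le n$, and no other letters. We number its rows $a,\dots,n$ from the top, allowing empty rows. A dot denotes the plactic product.

Let $T$ have level $a<n$, top row $a^{\mu_a}u$, and remaining rows $R$. Its *catabolism* [L, SW] is the tableau $\operatorname{cat}T=u\cdot R$, of level $a+1$. For $b>a$, let $m_{ab}$ be the length of row $b$ of $\operatorname{cat}T$ minus the length of row $b$ of $T$. Define
$$M(T)=\sum_{b>a}m_{ab}\,(a,b)+M(\operatorname{cat}T),$$
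with $M(T)=0$ at level $n$. For example, when $\mu=(1,1,1,1)$,
$$M(13/24)=(1,3)+(2,4),\qquad M(12/34)=(1,2)+2(2,3)+(3,4).$$

Let $C_{\lambda\mu}$ be the set of all $M(T)$ with $T$ of level $1$ and shape $\lambda$. Section 3 gives a membership test that starts from $M$ alone.

**Theorem 1 (corrected theorem).** For all $n,\lambda,\mu$ there is an explicit size-preserving involution $\Psi$ of $S$ that reverses signs off its fixed points. The fixed points are the pairs $(\mathrm{id},M)$ with $M\in C_{\lambda\mu}$. Hence
$$K_{\lambda\mu}(t)=\sum_{M\in C_{\lambda\mu}}t^{|M|}.$$
Moreover, $T\mapsto M(T)$ is a bijection from the tableaux of shape $\lambda$ and content $\mu$ onto $C_{\lambda\mu}$.

**Theorem 2 (the original statement).**

(a) Formula (2) fails for $\lambda=(5,5,5,0,0)$ and $\mu=(3,3,3,3,3)$. After padding with zeros, it fails for every $n\ge5$.

(b) Conjecture 6.4 of [LLS] is false. Thus their Theorem 6.6, read as an implication from the two conjectures, holds only vacuously.

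(c) Formula (2) holds for all $\lambda,\mu$ when $n\le4$.

The proof of Theorem 1 uses no crystals, Stembridge axioms or braid relations. It assumes neither the charge formula nor the Morris recurrence.

Two ideas in it are classical. Case A below is a Gessel–Viennot reflection [GV]. Case B adapts the Lascoux–Schützenberger idea of factoring one tableau in two ways. We combine them into a single involution of $S$. The main simplification over the classical argument is to define charge as a minimum, which makes its three basic properties almost immediate (Lemma 3).

## 2. Two lemmas

Tableaux are read row by row from the bottom, each row from left to right. The Knuth relations are $xzy\equiv zxy$ for $x\le y<z$, and $yxz\equiv yzx$ for $x<y\le z$. We use two standard facts [F, Chapters 1–2 and Appendix A.2].

**(F1)** Each word is Knuth equivalent to the reading word of a unique tableau. The plactic product corresponds to concatenation. Jeu de taquin slides preserve the Knuth class.

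**(F2)** If $R$ has shape $\eta$ and $v$ is a row, then the shapes of $R\cdot v$ and $v\cdot R$ are each obtained from $\eta$ by adding a horizontal strip. Conversely, suppose $\operatorname{sh}(P)/\eta$ is a horizontal strip. Then $P$ has exactly one factorization $R\cdot v$, and exactly one factorization $v\cdot R$, with $R$ of shape $\eta$ and $v$ a row.

### Charge as a minimum

Let $X$ be a word of level $a$, that is, of content $(\mu_a,\dots,\mu_n)$ in the letters $a,\dots,n$. A *decomposition* of $X$ partitions its positions into *chains*. Each chain consists of one copy of each of $a,a+1,\dots,k$, for some $k$. Decompositions exist because $\mu$ is a partition.

In a chain with largest letter $k$, the *link* from $i$ to $i+1$ costs $k-i$ if $i+1$ stands to the right of $i$, and costs $0$ otherwise. Let $c(X)$ be the least total cost of a decomposition.

**Lemma 3.**

1. $c(Xx)=c(xX)+1$ if $Xx$ has level $a$ and $x>a$ is a letter.
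2. $c(Xa^{\mu_a})=c(X)$ if $X$ has level $a+1$.
3. $c$ is constant on Knuth classes.

*Proof.* (1) Fix a decomposition and move $x$ from the left end to the right end. The link from $x-1$ to $x$ gains $k-x+1$. The link from $x$ to $x+1$, if present, loses $k-x$. So the cost of every decomposition rises by $1$.

(2) Links starting at $a$ cost nothing. Every decomposition of $X$ extends to one of $Xa^{\mu_a}$, because $\mu_a\ge\mu_{a+1}$.

(3) A Knuth move exchanges adjacent letters $x<z$. If $z>x+1$, no link changes cost. If $z=x+1$, the move is $xzx\leftrightarrow zxx$ or $zxz\leftrightarrow zzx$.

Any letter-preserving bijection between the two three-letter blocks transports decompositions. It can change the cost only of a link lying inside the block, and there is at most one such link. Each of the four blocks has a $z$ to the left of an $x$, so we can choose the bijection to make this link cost $0$. Hence neither word has larger $c$ than the other. ∎

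Suppose $R\cdot a^{\mu_a}u$ has level $a$. Move the letters of $u$ to the front one at a time, then delete the letters $a$. Lemma 3 gives
$$c(R\cdot a^{\mu_a}u)=|u|+c(u\cdot R).\tag{3}$$

### Factoring off a row

Let $P$ have level $a$ and shape $\kappa=(\kappa_a,\dots,\kappa_n)$. Say that $\eta=(\eta_{a+1},\dots,\eta_n)$ *interlaces* $\kappa$ if
$$\kappa_{b-1}\ge\eta_b\ge\kappa_b\qquad(a<b\le n).$$
By (F2), there is then a unique factorization $P=R_\eta\cdot v_\eta$ with $R_\eta$ of shape $\eta$ and $v_\eta$ a row. Call $\eta$ *clean* if $R_\eta$ contains no letter $a$.

Let $d(\eta)$ be the largest $b$ with $\eta_b>\kappa_b$. If there is none, put $d(\eta)=a$. In that case $v_\eta$ is the top row of $P$, and $\eta$ is clean.

**Lemma 4.** Let $\eta$ and $\eta'$ interlace $\kappa$. If $\eta$ is clean and $d(\eta')\le d(\eta)$, then $\eta'$ is clean.

*Proof.* Consider any interlacing $\eta$ with $d(\eta)>a$. Apply reverse slides to $P$ from the cells of the horizontal strip $(\kappa_a,\eta)/\kappa$, taken from left to right. In a reverse slide, the hole repeatedly changes places with the larger of its left and upper neighbours, choosing the upper one in a tie.

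Each hole leaves each row strictly to the right of where the preceding hole left it. Indeed, it starts further right. If the preceding hole rose from $(b+1,j)$ to $(b,j)$, then the entry now at $(b+1,j)$ is at most the entry at $(b,j+1)$. So the new hole must rise if it reaches $(b+1,j+1)$.

The holes therefore enter the top row in columns $j_1<j_2<\cdots$, and they end in columns $1,2,\dots$ of that row. The result is a row above a tableau of shape $\eta$. By (F1) and (F2), these are $v_\eta$ and $R_\eta$.

If $j_1\le\mu_a$, the first slide pushes a letter $a$ out of the top row, and it never returns. If $j_1>\mu_a$, then $j_k\ge\mu_a+k$ for all $k$, and each slide merely shifts the letters $a$ one place to the right. Thus $\eta$ is clean if and only if $j_1>\mu_a$.

The first slide starts just after the end of row $d(\eta)$ of $P$. Two slide paths in $P$ coincide once they meet, so they cannot cross. Starting in a higher row therefore cannot decrease $j_1$. ∎

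## 3. Proof of Theorem 1

Let $M_{\ge a}$ consist of the parts $(i,j)$ of $M$ with $i\ge a$. Put
$$\gamma^a=(\gamma^a_a,\dots,\gamma^a_n)=(\mu_a,\dots,\mu_n)+\overline{M_{\ge a}}.$$
Then
$$\gamma^a_a=\mu_a+\sum_{b>a}m_{ab},\qquad \gamma^a_b=\gamma^{a+1}_b-m_{ab}\quad(b>a).\tag{4}$$

By (F2), the numbers $m_{ab}$ in the definition of $M(T)$ are nonnegative and have sum $|u|$. Descending induction with (3) and (4) gives, for $T$ of level $a$,
$$\gamma^a(M(T))=\operatorname{sh}T,\qquad |M(T)|=c(T).\tag{5}$$

### The test

Let $(w,M)\in S$. Start with the one-row tableau $T_n=n^{\mu_n}$. For $a=n-1,\dots,1$, we try to construct $T_a$ with $M(T_a)=M_{\ge a}$.

Write $\nu=\gamma^{a+1}=\operatorname{sh}T_{a+1}$ and $\gamma^a=(r,\eta)$, where $\eta=(\eta_{a+1},\dots,\eta_n)$. The first condition is:

**(A)** $\eta_i\ge\nu_{i+1}$ for all $a<i<n$.

By (4), $\eta_b\le\nu_b$ for all $b$, and $\eta_n\ge\gamma^1_n=(w(\lambda+\rho))_n\ge0$. So (A) says that $\eta$ is a partition and $\nu/\eta$ is a horizontal strip. If it holds, factor $T_{a+1}=u\cdot R$ with $u$ a row and $R$ of shape $\eta$. Then $r=\mu_a+|u|$. The second condition is:

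**(B)** Placing the row $a^{\mu_a}u$ on top of $R$ gives a tableau.

If (B) holds, call this tableau $T_a$. It satisfies $M(T_a)=M_{\ge a}$.

Conversely, if $M_{\ge a}=M(T)$, then uniqueness in (F2) shows that the test succeeds down to level $a$ and recovers $T$. In particular, $T\mapsto M(T)$ is injective.

If the test succeeds at every level, then $\gamma^1$ is a partition. Since $\gamma^1+\rho=w(\lambda+\rho)$, this forces $w=\mathrm{id}$ and $\gamma^1=\lambda$. Thus the pairs that pass are exactly $(\mathrm{id},M)$ with $M\in C_{\lambda\mu}$. Let $\Psi$ fix them.

### The involution

Suppose the test stops at level $a$. Write $(i\,j)\circ\gamma$ for the vector obtained from $\gamma$ by exchanging the values $\gamma_i-i$ and $\gamma_j-j$.

In each of the two cases below we choose $a\le i<j\le n$. We then modify $M_{\ge a}$, keeping its size, so that $\gamma^a$ becomes $(i\,j)\circ\gamma^a$. To complete the move, exchange $m_{hi}$ and $m_{hj}$ for every $h<a$. Call the result $M'$.

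The coordinates $\gamma^1_h$ with $h<a$ do not change, and $\gamma^1_b=\gamma^a_b-\sum_{h<a}m_{hb}$ for $b\ge a$. So $\gamma^1$ becomes $(i\,j)\circ\gamma^1$. Therefore
$$\Psi(w,M)=((i\,j)w,\,M')$$
lies in $S$, has the same size, and has the opposite sign. It remains to define the modification and to check that a second application undoes it using the same $a,i,j$.

**Case A: (A) fails.** Take the least $i>a$ with $\eta_i<\nu_{i+1}$, and let $j=i+1$. Keep $M_{\ge a+1}$, and change two entries of $\eta$:
$$\eta'_i=\eta_{i+1}-1,\qquad \eta'_{i+1}=\eta_i+1.$$
We have $\eta'_i<\nu_{i+1}\le\nu_i$ and $\eta'_{i+1}\le\nu_{i+1}$. So the multiplicities $m'_{ab}=\nu_b-\eta'_b$ are nonnegative, and their sum is unchanged.

The new pair stops at level $a$, where it fails (A) with the same least index $i$. Repeating the move restores $M$.

**Case B: (A) holds and (B) fails.** Let $P=R\cdot a^{\mu_a}u$, and let $\kappa$ be its shape. Then $\eta$ interlaces $\kappa$ and is clean. Since (B) fails, $d:=d(\eta)>a$.

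From $|\kappa|=r+|\eta|$ we obtain
$$r=\kappa_a-\sum_{a<b\le d}(\eta_b-\kappa_b)<\kappa_a,
\qquad
r=\kappa_d+\sum_{a<b\le d}(\kappa_{b-1}-\eta_b)\ge\kappa_d.$$
The numbers $\kappa_b-b$ strictly decrease. Hence there is a unique $j$ with
$$\kappa_j-j\ \le\ r-a\ <\ \kappa_{j-1}-(j-1),\tag{6}$$
and it satisfies $a<j\le d$. The interlacing condition at $j$ says precisely that $\eta_j-j$ lies in this same interval.

Take $i=a$ and put $(r',\eta')=(a\,j)\circ(r,\eta)$. Then $\eta'$ also interlaces $\kappa$, and $d(\eta')\le d$. By Lemma 4,
$$P=R'\cdot a^{\mu_a}u',$$
where $u'$ is a row, $R'$ has shape $\eta'$, and neither contains the letter $a$.

Let $T'=u'\cdot R'$, of shape $\nu'$. Replace $M_{\ge a}$ by
$$\sum_{b>a}(\nu'_b-\eta'_b)\,(a,b)+M(T').$$
By (F2), (4) and (5), this is a Kostant partition with $\gamma^a=(r',\eta')$. By (3) and (5), its size is
$$|u'|+c(u'\cdot R')=c(P)=|u|+c(u\cdot R)=|M_{\ge a}|.$$

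The new pair passes the test at all levels greater than $a$. At level $a$ it satisfies (A) and produces the same tableau $P$. The number $r'-a=\eta_j-j$ lies in the interval (6). Hence $r'<\kappa_a$, so (B) fails again, and the same $j$ is chosen. A second move restores $\eta$, and therefore $R$, $u$ and $M$.

This proves Theorem 1. ∎

*Remark.* The classical charge also has the three properties in Lemma 3 (see [SW]), so it satisfies (3) and equals $c$. Thus $|M(T)|$ is the charge of $T$. This identification was not used in the proof.

## 4. Proof of Theorem 2(a) and (b)

We recall Definitions 3.1, 4.1 and 5.1 of [LLS]. For $1\le i<n$, form the sign word
$$\sigma_i(M)=(-)^{m_{i,i+1}}\prod_{b=i+2}^{n}(+)^{m_{i+1,b}}(-)^{m_{ib}}\ \Big|\ (-)^{m_{i,i+1}}\prod_{h=i-1}^{1}(+)^{m_{hi}}(-)^{m_{h,i+1}},$$
with $b$ increasing and $h$ decreasing. This is their word $W_i^*W_i$. Ignoring the bar, repeatedly cancel adjacent pairs $-+$.

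The operator $e_i$ turns the leftmost surviving $-$ into $+$. It does so by changing the corresponding part $(i,b)$ to $(i+1,b)$, or $(h,i+1)$ to $(h,i)$. It returns $0$ if no $-$ survives, or if the leftmost surviving $-$ is *simple*, meaning that it belongs to a part $(i,i+1)$. The operator $f_i$ makes the reverse change at the rightmost surviving $+$.

Put $k_i=\gamma^1_i-\gamma^1_{i+1}+1$, which is nonzero on $S$. Then $\phi_i$ applies $e_i^{k_i}$ if $k_i>0$ and $f_i^{-k_i}$ if $k_i<0$, and it replaces $w$ by $s_iw$.

### Proof of (a)

Let $\lambda=(5,5,5,0,0)$ and $\mu=(3,3,3,3,3)$, and take
$$\beta=(1,2)+(1,4)+2(2,4)+(2,5)+2(3,5).$$
Then $\overline\beta=(2,2,2,-3,-3)=\lambda-\mu$ and $|\beta|=7$. The table shows that $\beta$ is admissible.

| $i$ | $k_i$ | $\sigma_i(\beta)$ | why $\phi_i\beta=0$ |
|---|---|---|---|
| 1 | 1 | ${-}{+}{+}{-}{+}\mid{-}$ | the only surviving minus is simple |
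| 2 | 1 | ${-}{-}{+}{+}{-}\mid{+}$ | no minus survives |
| 3 | 6 | ${-}{-}\mid{-}{-}{-}$ | there are only five minuses |
| 4 | 1 | $\mid{-}{-}{+}{+}{-}{+}$ | no minus survives |

So $t^7$ occurs on the right side of (2).

A tableau of shape $\lambda$ and content $\mu$ has top row $11122$, $11123$ or $11133$, and bottom row $33555$, $34555$ or $44555$. The middle row is then forced. Exactly six choices give tableaux. We list them with the lengths $|u|$ in their four successive catabolisms.

| $T$ | size of $M(T)$ |
|---|---|
| $11133/22244/34555$ | $2+4+3+0=9$ |
| $11123/22344/34555$ | $2+4+3+1=10$ |
| $11123/22444/33555$ | $2+4+4+1=11$ |
| $11123/22334/44555$ | $2+4+4+2=12$ |
| $11122/23344/34555$ | $2+4+5+2=13$ |
| $11122/23334/44555$ | $2+4+6+3=15$ |

By Theorem 1, or independently by the classical charge formula,
$$K_{\lambda\mu}(t)=t^9+t^{10}+t^{11}+t^{12}+t^{13}+t^{15}.$$
There is no term $t^7$, so (2) fails.

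Padding $\lambda$ and $\mu$ with zeros changes neither table. The additional words $\sigma_i(\beta)$, for $i\ge5$, contain no minus, so $\beta$ remains admissible. ∎

*Where the cancellation breaks.* Let $\alpha=(1,3)+(1,4)+2(2,4)+3(3,5)$. Its component in the graph of the $\phi_i$ is the three-vertex path $\phi_1\alpha,\ \alpha,\ \phi_2\alpha$. This component has no perfect matching and contributes $-t^7$ to (1). Our involution pairs $\alpha$ with $\phi_2\alpha$, and pairs $\phi_1\alpha$ with the isolated vertex $\beta$.

### Proof of (b)

Let $|i-j|=1$, and consider a vertex at which $k_i,k_j>0$ and both $\phi_i$ and $\phi_j$ are nonzero. It is *broken by $\phi_i$ after $\phi_j$* if $\phi_i\phi_j$ kills it and $\phi_j\phi_i$ does not. Conjecture 6.4 of [LLS] says that if some vertex is broken by $\phi_i$, then so is the source $(\mathrm{id},M)$ of its component.

Take $\lambda=(6,6,6,6,0,0)$ and $\mu=(4,4,4,4,4,4)$. Write $[x_1x_2x_3x_4\,;\,y_1y_2y_3y_4]$ for $\sum_k(x_k,5)+\sum_k(y_k,6)$, with both lists weakly decreasing. For $i\le3$, the word $\sigma_i$ is obtained by reading $i+1$ as $+$ and $i$ as $-$.

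The vertex $M=[3211\,;\,4432]$ has $w=\mathrm{id}$, and
$$\phi_2M=[3211\,;\,4433],\qquad \phi_1\phi_2M=[3222\,;\,4433]\ne0.$$
So $M$ is not broken by $\phi_1$. Its neighbour $N=\phi_3M=[3211\,;\,4442]$ has $k_1=1$ and $k_2=2$, and
$$\phi_1N=[3221\,;\,4442],\qquad \phi_2\phi_1N=[3331\,;\,4443],$$
$$\phi_2N=[3311\,;\,4443],\qquad \phi_1\phi_2N=e_1^3\,[3311\,;\,4443]=0.$$
So $N$ is broken by $\phi_1$, contrary to the conjecture. ∎

## 5. Proof of Theorem 2(c)

Padding with zeros, we may assume $n=4$. Put $\delta_i=\mu_i-\mu_{i+1}+1\ge1$.

If $\sigma_i(M)$ reduces to $(+)^U(-)^V$, then $k_i=\delta_i+V-U$. Thus $\phi_i$ tries to change the reduced word to $(+)^{V+\delta_i}(-)^{U-\delta_i}$, leaving the cancelled pairs alone.

Let $g$ count the surviving minuses from the first surviving simple one onward, with $g=0$ if there is none. Then $\phi_i\ne0$ exactly when $U\ge\delta_i+g$. This always holds if $k_i<0$. On the set $B_i\subseteq S$ where it holds, $\phi_i$ is a sign-reversing, size-preserving involution. It changes neither the first $\delta_i+g$ surviving pluses nor the last $g$ surviving minuses.

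Write $x,y,z,p,q,s$ for $m_{12},m_{23},m_{34},m_{13},m_{24},m_{14}$. The three words are
$$\begin{aligned}
\sigma_1&=(-)^x(+)^y(-)^p(+)^q(-)^s\mid(-)^x,\\
\sigma_2&=(-)^y(+)^z(-)^q\mid(-)^y(+)^x(-)^p,\\
\sigma_3&=(-)^z\mid(-)^z(+)^y(-)^q(+)^p(-)^s.
\end{aligned}$$
With $h_+=\max(h,0)$, the sets $B_i$ are given by
$$\begin{aligned}
B_1:&\quad y+(q-p)_+\ge2x+\delta_1,\\
B_2:&\quad
\begin{cases}z+(x-y-q)_+\ge y+\delta_2&\text{if }x\ge y,\\ z+x\ge2y+p+\delta_2&\text{if }x<y,\end{cases}\\
B_3:&\quad y+(p-q)_+\ge2z+\delta_3.
\end{aligned}$$

Each $B_i$ contributes $0$ to (1). We check that their intersections do too.

**$B_1\cap B_3$.** The operator $e_3$ changes $(2,4)$ to $(2,3)$ when $q>p$, and changes $(1,4)$ to $(1,3)$ when $q\le p$. Both moves preserve $x$ and $y+(q-p)_+$. So this intersection is stable under $\phi_3$.

**$B_1\cap B_2$.** The part with $y\ge2x+\delta_1$ is stable under $\phi_2$, which there changes only $z$ and $q$. On the remaining part, $\phi_1$ changes only $q$ and $s$. Within $B_1$, membership in $B_2$ does not depend on $q$ or $s$, because $x\ge y$ forces $q>x-y$. So the remaining part is stable under $\phi_1$.

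**$B_2\cap B_3$.** Here $x\ge y$, since otherwise $B_2$ gives $z>y+p$, which contradicts $B_3$. The part with $y\ge2z+\delta_3$ is stable under $\phi_2$, which there changes only $x$ and $p$. The remaining part is stable under $\phi_3$, which there changes only $p$ and $s$.

**$B_1\cap B_2\cap B_3$.** Again $x\ge y$. Then $B_1$ gives $q>p$ and $q>x-y$, and $B_2$ gives $z>y$. This contradicts $B_3$, so the intersection is empty.

By inclusion–exclusion, $B_1\cup B_2\cup B_3$ contributes $0$ to (1). On its complement every $k_i$ is positive, so $w=\mathrm{id}$ and $M$ is admissible. This proves (2) for $n\le4$. ∎
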